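\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\kb}{{\bar k}}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}
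\title[Maximal curves covered by no other maximal curve]
{Cross products, and many maximal curves covered by no other maximal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q=r^n$ with $r$ a prime power and $n\geq 5$ odd. To each point of
$\PP^2(\FF_q)$ lying on no $\FF_r$-rational line we attach a curve of genus
$r^{n-2}(r^3-1)/2$ which is maximal over $\FF_{q^2}$. This gives more than
$q^{2-8/n}$ isomorphism classes. For $r\geq 7$ we prove that such a curve is
covered by no maximal curve except its own Frobenius twists; in particular it
is not covered by the Hermitian curve. Hence maximal curves cannot all be
obtained as subcovers of a short list: in every characteristic, for
infinitely many $q$ such a list needs at least $q^{2-\varepsilon}$ members.
The proof rests on a general bound for the ramification of coverings, Galois
or not, between maximal curves.
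\end{abstract}

\maketitle

{\bf\em Keywords:} finite field, maximal curves, Hermitian curve, coverings,
Artin--Schreier curves.

\emph{2020 Mathematics Subject Classification}: 11G20, 14G15, 14H25, 14H30.

\section{Introduction}\label{intro}

Let $r$ be a power of a prime $p$, let $n\geq 5$ be odd, and put $q=r^n$.
Call a vector $w\in\FF_q^3$ \emph{free} if its three coordinates are linearly
independent over $\FF_r$, and let $w_i$ be the vector obtained by raising
these coordinates to the power $r^i$. For free $w$, the cross product gives a
vector of polynomials
\[
\bff_w(x)=\sum_{e=1,3,\ldots,n-2}(w\times w_e)\,x^{r^e+1}.
\]
We write $\cX_w$ for the smooth projective curve over $\FF_q$ defined by the
three equations
\begin{equation}\label{curve}
\by^r+\by=\bff_w(x),
\end{equation}
where $\by$ is a vector of three unknowns and powers are taken coordinatewise.
Elementary arguments (\S\ref{maximality}, \S\ref{classes}) show that
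\begin{itemize}
\item[$*$] $\cX_w$ is absolutely irreducible, of genus $g=r^{n-2}(r^3-1)/2$;
\item[$*$] $\cX_w$ is maximal over $\FF_{q^2}$, that is,
$\#\cX_w(\FF_{q^2})=q^2+1+2gq$;
\item[$*$] $\cX_w\cong\cX_{w'}$ if and only if the points $[w]$, $[w']$ of
$\PP^2(\FF_q)$ lie in one orbit of $\mathrm{PGL}_3(\FF_r)$.
\end{itemize}
The purpose of this paper is to determine which maximal curves cover $\cX_w$.

The background is Serre's observation \cite[Prop.~6]{La} that a curve covered
over $\FF_{q^2}$ by a maximal curve is again maximal. For a long time it was
unknown whether the Hermitian curve $y^q+y=x^{q+1}$ covers all maximal
curves, and the question is asked anew for each new example. Tafazolian and
Top \cite[\S3.4]{TT} ask it for their Chebyshev curves, whose maximality they
classify in \cite{TT2}. Giulietti and Korchm\'aros \cite{GK} found the first
maximal curves that the Hermitian curve does not cover. Further families are
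due to Garcia, G\"uneri and Stichtenoth \cite{GGS}, Beelen and Montanucci
\cite{BM}, Skabelund \cite{Sk}, and Ma and Wang \cite{MW1}; an example over
$\FF_{11^2}$ is given in \cite{BMN}. For $q\geq125$, Ma and Wang \cite{MW2}
show that the Hermitian and the Giulietti--Korchm\'aros curve together cover
every maximal curve of genus at least $(q^{5/3}-2q+q^{2/3})/2$.

What remains of the original question is how many curves are needed to cover
all maximal curves over $\FF_{q^2}$, and which ones (see \cite{Sk},
\cite{MW1}, \cite{MW2}). Each family just named has at most one member for
every way of writing $q$ as a power, so together they supply $O(\log q)$
curves. One might hope that a list of this kind suffices.

\vspace{\baselineskip}
Our main result, Thm.~\ref{main}, shows that this is far from true. It says
that \emph{for $r\geq7$, every separable $\FF_{q^2}$-morphism from a maximal
curve onto $\cX_w$ is an isomorphism}. Consequently (Cor.~\ref{many})
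\emph{more than $q^{2-8/n}/\log_pq$ maximal curves are needed to cover all
maximal curves over $\FF_{q^2}$}.

For odd $p$ the curve $\cX_w$ has the same zeta function as a quotient of the
Hermitian curve, so no comparison of genera and point counts can prove this.
Instead we use an operator which acts as a derivation on functions of small
pole order. It yields a divisor of degree $(q+1)^2$ that controls the
ramification, and the non-split rational points, of every covering by a
maximal curve (Thm.~\ref{bound}). For $\cX_w$ a $2\times2$ determinant
locates this divisor, and it leaves no room for a covering.

Section~\ref{prelim} collects the known facts that we use.
Section~\ref{coverings} treats coverings between arbitrary maximal curves.
Section~\ref{family} applies this to the curves $\cX_w$, and ends with an
example and an open question.

\section{Preliminaries}\label{prelim}

Put $k=\FF_{q^2}$. Curves are smooth, projective and absolutely irreducible,
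and ``maximal'' refers to $k$. Points, divisors and functions are taken over
$\kb$. A \emph{covering} is a nonconstant $k$-morphism. We call a maximal
curve $\cX$ a \emph{maximal element} if every separable covering $\cZ\to\cX$
with $\cZ$ maximal has degree one.

Let $\cX$ be maximal of genus $g$, let $F$ be its $q^2$-Frobenius, and fix
$\infty\in\cX(k)$. Maximality can be written as
\begin{equation}\label{count}
\#\cX(k)=(q+1)^2+q(2g-2).
\end{equation}
By \cite[Cor.~1.2]{FGT}, $qQ+F(Q)\sim(q+1)\infty$ for every point $Q$. In
particular the class of $\cL_\cX=\cO((q+1)\infty)$ does not depend on the
rational point $\infty$. This line bundle is very ample
\cite[Thm.~2.5]{KT}.

Let $\Delta_\cX\subset\cX\times\cX$ be the diagonal and
$\Phi_\cX=\{(F(Q),Q):Q\in\cX\}$. These two curves meet transversally, in the
rational points. The divisor $q\Delta_\cX+\Phi_\cX$ has class $\cL_\cX$ on
every $\cX\times\{Q\}$, and it restricts to $(q+q^2)\infty$ on
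$\{\infty\}\times\cX$. By the seesaw principle there is a section
\[
h_\cX\in H^0(\cL_\cX)\otimes H^0(\cL_\cX^{\,q})
\quad\text{with divisor}\quad q\Delta_\cX+\Phi_\cX ,
\]
unique up to a constant.

A maximal curve is supersingular, so it has $p$-rank $0$. The
Deuring--Shafarevich formula then implies that a nontrivial finite $p$-group
of automorphisms has exactly one fixed point; see \cite[Ch.~11]{HKT}.

Finally, let $v\in\FF_q^3$ be free (with $q=r^n$), and let $e\geq 1$ be prime
to $n$. Indices of the conjugates $v_i$ are read modulo $n$. Since $\FF_q$ and
$\FF_{r^e}$ are linearly disjoint over $\FF_r$, the coordinates of $v$ are
independent over $\FF_{r^e}$. Moreover,
\begin{equation}\label{moore}
v_{i-e},\,v_i,\,v_{i+e}\ \text{ is a basis for every $i$, and }\
v\times v_e\ \text{ is free.}
\end{equation}
The first assertion is the nonvanishing of a Moore determinant. For the
second, a vector of $\FF_r^3$ orthogonal to $v\times v_e$ lies in the plane
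$\langle v,v_e\rangle$ and hence in its conjugate $\langle v_{-e},v\rangle$.
It is therefore a multiple of $v$, and so it is zero.

\section{Coverings between maximal curves}\label{coverings}

In this section $q$ is any prime power and $\cX$ is any maximal curve, with a
chosen point $\infty\in\cX(k)$.

\subsection{A bound on the ramification}\label{trunc}
Let $A$ be the ring of functions on $\cX$ that are regular outside $\infty$,
and write $\deg a=-\ord_\infty a$. Put
\[
A(i)=\{a\in A:\deg a\leq i(q+1)\}=H^0(\cL_\cX^{\,i}).
\]
By a \emph{truncated derivation} we mean a $\kb$-linear map
$\partial\colon A(6)\to A(6)$ that maps $A(i)$ into itself for $i\leq6$ and
satisfies
\[
\partial(ab)=a\,\partial b+b\,\partial a\qquad
\text{for } a\in A(i),\ b\in A(j),\ i+j\leq6 .
\]
Apply $\partial$ to $h_\cX\in A(1)\otimes A(q)$ in the first variable, and
restrict to the diagonal:
\[
c=\big((\partial\otimes1)h_\cX\big)\big|_{\Delta_\cX}\in A(q+1).
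\]
A genuine derivation gives $c=0$, because $h_\cX$ vanishes to order $q$ along
$\Delta_\cX$. If $c\neq0$, then
\[
\cD=\mathrm{div}(c)+(q+1)^2\infty
\]
is an effective divisor of degree $(q+1)^2$.

For a separable covering $\pi\colon\cZ\to\cX$, let $\cR_\pi$ be the different.
Viewing sets of rational points as reduced divisors, put
$\cE_\pi=\pi^*\cX(k)-\cZ(k)$. This divisor is effective.

\begin{thm}\label{bound}
Suppose that $\cX$ has a truncated derivation with $c\neq0$. Then every
separable covering $\pi\colon\cZ\to\cX$ with $\cZ$ maximal satisfies
\[
\pi^*\cD\geq(q-1)\cR_\pi+\cE_\pi .
\]
\end{thm}

\begin{proof}
We may assume $d=\deg\pi\geq2$. We compare multiplicities at a point
$P\in\cZ$; put $R=\pi(P)$ and $\cM=\cL_\cZ$. As $\pi$ maps rational points to
rational points, the norm of $\cM$ is isomorphic to $\cL_\cX$. This gives norm
maps $N\colon H^0(\cM^i)\to A(i)$. They are multiplicative, and they are
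homogeneous polynomial maps of degree $d$. Choose $s\in H^0(\cM)$ without
zeros above $R$. Then $S=N(s)$ generates $\cL_\cX$ at $R$.

Let $\Omega$ be an algebraic closure of $\kb(\cZ)$. Extend $\ord_P$ to a
valuation $v$ of $\Omega$, with valuation ring $\cO$. We extend scalars from
$\kb$ to $\Omega$, letting $\partial$ act $\Omega$-linearly. The generic point
$\xi\in\cX(\Omega)$ has $d$ distinct preimages
$\xi_1,\ldots,\xi_d\in\cZ(\Omega)$, where $\xi_1$ is given by the inclusion
$\kb(\cZ)\subset\Omega$. On $V=H^0(\cM^2)\otimes\Omega$ consider
\[
\lambda_j(\phi)=\frac{\phi}{s^2}(\xi_j)\quad(1\leq j\leq d),
\qquad
D(\phi)=\frac{\partial(N\phi)}{S^2}(\xi).
\]
The $\lambda_j$ are linear forms and $D$ is a form of degree $d$. With respect
to a $\kb$-basis of $H^0(\cM^2)$ all of them have coefficients in $\cO$: each
$\xi_j$ specializes to a point above $R$, and $\partial A(2)\subset A(2)$.
Because $\cM$ is very ample, a product of two of its sections can vanish at
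two of the $\xi_j$ and at no other. So any set of at most three of the
$\lambda_j$ is linearly independent.

\medskip\noindent
{\bf Step 1:} \emph{for $j\neq1$, the form $D$ vanishes on the subspace
$\lambda_1=\lambda_j=0$.}

Take $j=2$. By density it suffices to treat those $\phi$ for which
$\lambda_1(\phi)=\lambda_2(\phi)=0$ and $\lambda_l(\phi)\neq0$ for $l\geq3$.
Choose $\psi,\chi\in V$ with
$\lambda_1(\psi)\lambda_2(\chi)\neq\lambda_2(\psi)\lambda_1(\chi)$, and expand
\[
N(\phi+t\psi+t'\chi)=\sum_{i,j}N_{ij}\,t^i t'^{\,j},
\qquad N_{ij}\in A(2)\otimes\Omega .
\]
We claim that
\begin{equation}\label{cubic}
N_{20}N_{01}^2-N_{11}N_{10}N_{01}+N_{02}N_{10}^2=N_{00}\Psi
\quad\text{with }\Psi\in A(4)\otimes\Omega,\ \ \Psi(\xi)\neq0 .
\end{equation}
Indeed, trivialize $\cM$ along any fibre of $\pi$. Let $a_i,b_i,c_i$
($1\leq i\leq d$) be the conjugates over $\Omega(\cX)$ of the functions
representing $\phi,\psi,\chi$. The norm is then
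$N_{00}\prod_i\big(1+(tb_i+t'c_i)/a_i\big)$. The left side of \eqref{cubic} is
its quadratic part, evaluated at $(t,t')=(N_{01},-N_{10})$. So the equality
holds with
\[
\Psi=\sum_{i<j}\delta_i\delta_j,\qquad
\delta_i=\frac{N_{01}b_i-N_{10}c_i}{a_i}
=\sum_{j\neq i}(b_ic_j-c_ib_j)\prod_{l\neq i,j}a_l .
\]
This is a polynomial in the $a_i,b_i,c_i$, so it is integral over the local
ring of $\cX_\Omega$ at the chosen point. Hence the rational section $\Psi$ of
$\cL_\cX^4$ is regular everywhere. At $\xi$ we have $a_1=a_2=0$, which gives
$\delta_2=-\delta_1\neq0$ and $\delta_l=0$ for $l\geq3$. This proves
\eqref{cubic}.

The functions $N_{00},N_{10},N_{01}$ vanish at $\xi$. Apply $\partial$ to
\eqref{cubic}; the Leibniz rule is valid for all products involved. Evaluating
at $\xi$ leaves $0=(\partial N_{00})(\xi)\,\Psi(\xi)$. So $D(\phi)=0$.

\medskip\noindent
{\bf Step 2:} \emph{if $\phi\in H^0(\cM^2)\otimes\cO$ and $\lambda_1(\phi)=0$,
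then}
\begin{equation}\label{local}
v(D(\phi))\geq\sum_{j\geq2}v(\lambda_j(\phi))-\ord_P\cR_\pi .
\end{equation}

Since $\lambda_1(s^2)=1$, these $\phi$ form a free $\cO$-module $H$ that spans
the hyperplane $\lambda_1=0$. On this hyperplane
$\lambda_2,\ldots,\lambda_d$ are nonzero and pairwise non-proportional. By
Step~1,
\[
D|_H=\Lambda\cdot\prod_{j\geq2}\lambda_j|_H
\]
for some linear form $\Lambda$. For a form on $H$, let $v$ denote the least
valuation of its coefficients in a basis of $H$. Gauss's lemma gives
$v(\Lambda)\geq-\sum_{j\geq2}v(\lambda_j|_H)$.

By very ampleness there is $\phi_0\in H^0(\cM^2)$ such that $u=\phi_0/s^2$ is
a uniformizer at $P$ and is nonzero at the other points above $R$. Then
$\phi_0-u(\xi_1)s^2\in H$, and therefore
\[
\sum_{j\geq2}v(\lambda_j|_H)\leq\sum_{j\geq2}v\big(u(\xi_j)-u(\xi_1)\big)
=\ord_P\cR_\pi .
\]
In the middle sum only the $\xi_j$ specializing to $P$ contribute, and the
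equality is the usual formula for the different in terms of the conjugates of
a uniformizer \cite[III, \S6]{Se}. Thus $v(\Lambda(\phi))\geq-\ord_P\cR_\pi$
for $\phi\in H$, which is \eqref{local}.

\medskip\noindent
{\bf Step 3:} \emph{the choice of $\phi$.}

Divide $h_\cZ$ by $s^q$ and $h_\cX$ by $S^q$, both in the second variable.
This gives
\[
\tilde h_\cZ\in H^0(\cM)\otimes\cO_{\cZ,P},\qquad
\tilde h_\cX\in A(1)\otimes\cO_{\cX,R}\subset A(1)\otimes\cO_{\cZ,P}.
\]
As $\pi$ commutes with $F$, we have
$(\pi\times1)_*(q\Delta_\cZ+\Phi_\cZ)=(1\times\pi)^*(q\Delta_\cX+\Phi_\cX)$ on
$\cX\times\cZ$. Hence $N\tilde h_\cZ=\varepsilon\tilde h_\cX$ for a unit
$\varepsilon$ of $\cO_{\cZ,P}$. Take $\phi=s\tilde h_\cZ\in H$. Then
$N\phi=\varepsilon S\tilde h_\cX$ and $\tilde h_\cX(\xi)=0$, so the Leibniz
rule gives
\[
D(\phi)=\varepsilon c/S^{q+1},\qquad v(D(\phi))=\ord_P\pi^*\cD .
\]

Now regard $\vartheta=\tilde h_\cZ/s$ as a function on $\cZ\times\cZ$. The
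product $\prod_{j\geq2}\lambda_j(\phi)$ is the restriction to $\Delta_\cZ$ of
$\pi^*N(\vartheta)/\vartheta$, with norm and pull-back taken in the first
variable. Near $(P,P)$ this quotient has divisor
\[
q\big((\pi\times\pi)^*\Delta_\cX-\Delta_\cZ\big)
+\big((\pi\times\pi)^*\Phi_\cX-\Phi_\cZ\big).
\]
In local coordinates the first bracket has equation
$(\pi(t)-\pi(t'))/(t-t')=0$, so it restricts to $\cR_\pi$ on the diagonal. The
second bracket restricts to $\cE_\pi$. Therefore
$\sum_{j\geq2}v(\lambda_j(\phi))=\ord_P(q\cR_\pi+\cE_\pi)$, and \eqref{local}
becomes the asserted inequality.
\end{proof}

\begin{remark}
A truncated derivation may be pictured as a vector field along $\cX$ on a
surface containing $\cX$, where all relations of low degree on the curve also
hold on the surface. Passing from a maximal curve to such a surface is
central in \cite{MW2}. In \cite{MW1}, coverings by the Hermitian curve are
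excluded by extending relations of low degree from that curve to the plane.
In Thm.~\ref{bound} the surface belongs to the covered curve, so nothing needs
to be known about $\cZ$. Identity \eqref{cubic} expresses the classical fact
that every smooth point of a union of lines is a flex.
\end{remark}

\subsection{A criterion for maximal elements}

\begin{cor}\label{criterion}
Suppose that $\cX$ has a truncated derivation with $c\neq0$. Let $\Sigma$ be a
set of points $R$ satisfying $0<\ord_R\cD<(q-1)/2$. If
\[
\sigma:=\sum_{R\in\Sigma}\ord_R\cD-\#\big(\Sigma\cap\cX(k)\big)
>\frac{(q+1)^3}{2q},
\]
then $\cX$ is a maximal element.
\end{cor}

\begin{proof}
Let $\pi\colon\cZ\to\cX$ be a separable covering of degree $d\geq2$ with $\cZ$
maximal. By \eqref{count} and the Hurwitz formula,
\[
\deg(q\cR_\pi+\cE_\pi)=(d-1)(q+1)^2 .
\]
If a point above $R\in\Sigma$ has ramification index $e$, then
Thm.~\ref{bound} gives $e\cdot\ord_R\cD\geq(q-1)(e-1)$, which forces $e=1$. So
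the part of $q\cR_\pi+\cE_\pi$ above $\Sigma$ has degree at most
$d\cdot\#(\Sigma\cap\cX(k))$. At all other points we use
$q\cR_\pi+\cE_\pi\leq\frac{q}{q-1}\pi^*\cD$. Adding up,
\[
(d-1)(q+1)^2\leq\frac{dq}{q-1}\big((q+1)^2-\sigma\big).
\]
Since $(d-1)/d\geq1/2$, this yields $\sigma\leq(q+1)^3/(2q)$, contrary to the
hypothesis.
\end{proof}

\section{The curves \texorpdfstring{$\cX_w$}{Xw}}\label{family}

From now on $q=r^n$ with $n\geq5$ odd, $w\in\FF_q^3$ is free, $\bff=\bff_w$ and
$\cX=\cX_w$. A subscript $i$ on $x$ or on a vector denotes the
(coordinatewise) $r^i$-th power. Put
\[
m=r^{n-2}+1,\qquad \omega=w\times w_{-2},\qquad
\ell=\ell(x)=\sum_{i=0}^{n-1}x_{2i}\,w_{2i}.
\]
The leading term of $\bff$ is $\omega x^m$, and $\omega$ is free by
\eqref{moore}.

\subsection{Maximality}\label{maximality}

\begin{pro}\label{max}
The equations \eqref{curve} define an absolutely irreducible curve of genus
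$r^{n-2}(r^3-1)/2$, and it is maximal over $\FF_{q^2}$.
\end{pro}

\begin{proof}
Take $\theta\in\FF_{r^2}$ with $\theta^{r-1}=-1$, so that \eqref{curve} reads
$(\theta\by)^r-\theta\by=-\theta\bff$. The corresponding Artin--Schreier
classes over $\kb(x)$ are those of the polynomials $\theta\,a\cdot\bff$ with
$a\in\FF_r^3$. As $\omega$ is free, for $a\neq0$ such a polynomial has degree
$m$, which is prime to $p$. So $x\colon\cX\to\PP^1$ is a geometrically
connected Galois covering of degree $r^3$. It is ramified at a single point
$\infty$, totally, and $m$ is its only ramification break. The different
exponent is $(r^3-1)(m+1)$, and hence $2g=(r^3-1)(m-1)$.

By Hilbert's Theorem 90, there are $r^3$ rational points above $x\in k$ if
$\sum_{i=0}^{2n-1}(-1)^i\bff(x)_i=0$, and none otherwise. For $x\in k$ one has
\begin{equation}\label{cross}
\sum_{i=0}^{2n-1}(-1)^i\bff(x)_i
=\sum_{i\text{ even}}\ \sum_{j\text{ odd}}x_ix_j\;w_i\times w_j
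=\ell\times\ell_1 ,
\end{equation}
where $i,j$ run over $\mathbb Z/2n\mathbb Z$. Indeed, the terms with $j=i+n$
vanish, and any other pair of indices of opposite parity is uniquely of the
form $\{l,l+e\}$ with $e\in\{1,3,\ldots,n-2\}$.

On $k$, the map $\ell$ sends $x$ to $\mathrm{Tr}_{k/\FF_{r^2}}(xw)$. It is
onto $\FF_{r^2}^3$, because the coordinates of $w$ are independent over
$\FF_{r^2}$. Now $\ell\times\ell_1=0$ means that $\ell=0$ or
$[\ell]\in\PP^2(\FF_r)$, and this holds for
$1+(r^2-1)(r^2+r+1)=r^4+r^3-r$ vectors. Therefore
\[
\#\cX(k)=1+r^3\cdot r^{2n-6}(r^4+r^3-r)=1+q^2+r^{n-2}(r^3-1)\,q . \qedhere
\]
\end{proof}

\begin{remark}
Building maximal curves as fibre products, from linear spaces of quadratic
forms, is a method of van der Geer and van der Vlugt \cite{GV}. The forms used
here are the three $2\times2$ minors of a $2\times3$ matrix. Each of the three
equations \eqref{curve} taken alone defines a quotient of the Hermitian curve,
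by a result of \c{C}ak\c{c}ak and \"Ozbudak \cite{CO}. For $n=3$ the
construction gives $y^q+y=x^{r+1}$, which is such a quotient as well. So the
hypothesis $n\geq5$ is needed in Thm.~\ref{main}.
\end{remark}

\subsection{Isomorphism classes}\label{classes}

\begin{pro}\label{iso}
For free $w,w'$, the curves $\cX_w$ and $\cX_{w'}$ are isomorphic over $\kb$
if and only if $w'=\mu Mw$ with $\mu\in\FF_q^\times$ and
$M\in\mathrm{GL}_3(\FF_r)$. The number of isomorphism classes exceeds
$r^{2n-8}=q^{2-8/n}$.
\end{pro}

\begin{proof}
The condition is sufficient because
$\bff_{\mu Mw}(x)=\det(M)\,(M^{\mathrm t})^{-1}\bff_w(\mu x)$.

Conversely, suppose the curves are isomorphic. On each of them, $\infty$ is
the fixed point of a Sylow $p$-subgroup of the automorphism group (see
Section~\ref{prelim}). By Sylow's theorem we may assume that the isomorphism
respects $\infty$, and we use it to identify the curves. For $a\in A$ and
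$\tau$ in the Galois group over $\kb(x)$ one has
$\deg(\tau a-a)\leq\deg a-m$. As $m>r^3$, it follows that a function in $A$ of
degree $r^3$ is invariant. So the coordinate $x'$ of $\cX_{w'}$ equals
$\mu x+\nu$ with $\mu\in\kb^\times$ and $\nu\in\kb$.

The polynomials $\theta\,a\cdot\bff_w(x)$ and
$\theta\,a\cdot\bff_{w'}(\mu x+\nu)$, for $a\in\FF_r^3$, therefore give the
same group of Artin--Schreier classes. Each class contains a unique polynomial
with all exponents prime to $p$. For $\theta\,a\cdot\bff_{w'}(\mu x+\nu)$ this
is $\theta\,a\cdot\bff_{w'}(\mu x)$ plus a constant multiple of $x$. Comparing
coefficients of $x^{r+1}$ shows that the coordinates of the free vector
$w\times w_1$ span the same $\FF_r$-space as those of
$\mu^{r+1}\,w'\times w'_1$. After replacing $w$ by a suitable $Mw$ we thus have
$\langle w,w_1\rangle=\langle w',w'_1\rangle$. Intersecting this plane with
its conjugate $\langle w_{-1},w\rangle$ gives
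$\langle w\rangle=\langle w'\rangle$.

Free vectors define $(q-r)(q-r^2)$ points of $\PP^2(\FF_q)$, and
$\#\mathrm{PGL}_3(\FF_r)=r^3(r^3-1)(r^2-1)$. So the number of orbits is at
least
\[
\frac{r^{n-1}-1}{r^3-1}\cdot\frac{r^{n-2}-1}{r^2-1}>r^{2n-8}. \qedhere
\]
\end{proof}

\subsection{A truncated derivation and its divisor}
Assume $r\geq7$. In the notation of \S\ref{trunc} we have $A=\kb[x,\by]$ and
$\deg x=r^3$, and the coordinates of $\by$ have degree at most $r^2m=q+r^2$.

We first choose better coordinates. Put $b=\omega_{-1}\times\omega_{-2}$. By
\eqref{moore}, $b$ is free, $b,b_1,b_2$ is a basis, and $b\cdot\omega\neq0$.
Both $b_1$ and $b_2$ are orthogonal to $\omega$. The functions $z=b\cdot\by$,
$\eta=b_1\cdot\by$ and $\zeta=b_2\cdot\by$ satisfy
\begin{equation}\label{chain}
z^r+\eta=b_1\cdot\bff(x),\qquad \eta^r+\zeta=b_2\cdot\bff(x).
\end{equation}
The term $x^m$ is absent from the right sides, so these have pole order at
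most $r^3(r^{n-4}+1)$. The second equation and then the first give
\begin{equation}\label{degs}
\deg\eta\leq rm,\qquad \deg z\leq m+r^2-1 .
\end{equation}
The vectors $b,b_1$ span the plane orthogonal to $\omega_{-1}$, which is
$\langle w_{-1},w_{-3}\rangle$. Hence also
\begin{equation}\label{degs2}
\deg(w_{-1}\cdot\by)\leq rm,\qquad \deg(w_{-3}\cdot\by)\leq rm .
\end{equation}

By \eqref{chain}, $A=\kb[x,z]$. So every $a\in A$ is uniquely a polynomial in
$x$ and $z$ of degree less than $r^3$ in $z$. Define $\partial a$ to be the
partial derivative of this polynomial with respect to $z$. Then
$\partial z=1$, while $\partial\eta=\partial\zeta=0$ by \eqref{chain}. In other
words,
\begin{equation}\label{dy}
\partial\,\kb[x]=0,\qquad \partial\by=\omega/(b\cdot\omega).
\end{equation}

\begin{lem}\label{der}
The map $\partial$ restricts to a truncated derivation.
\end{lem}

\begin{proof}
The Galois group over $\kb(x)$ acts by $z\mapsto z+t$, with $t$ in a subgroup
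of $\kb$ of order $r^3$. For $a\in A$, the expression $a(x,z+t)$ is a
polynomial in $t$ of degree less than $r^3$, whose linear coefficient is
$\partial a$. By Lagrange interpolation, $\partial a$ is a $\kb$-linear
combination of the conjugates of $a$. So $\deg\partial a\leq\deg a$.

For the Leibniz rule it suffices to show that a nonzero $a\in A(i)$ has degree
$j\leq ir^2$ in $z$. Indeed, the products to be considered then have degree at
most $6r^2<r^3$ in $z$, so they are ordinary products of polynomials.

Write $r^3-1-j=j'+rj''$ with $0\leq j'<r$. By \eqref{chain}, the function
$\tilde a=a\,z^{j'}\eta^{j''}$ has degree exactly $r^3-1$ in $z$. The minimal
polynomial of $z$ over $\kb(x)$ has a nonzero constant as derivative. By
Euler's formulas \cite[III, \S6]{Se}, $z^l$ has trace $0$ for $l<r^3-1$ and
nonzero trace for $l=r^3-1$. So the trace of $\tilde a$ is a nonzero
polynomial in $x$, and it does not vanish at infinity. By
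\cite[III, Prop.~7]{Se}, the trace does vanish there for every function with
$\ord_\infty\geq r^3-(r^3-1)(m+1)=1-(r^3-1)m$. Together with \eqref{degs} this
gives
\[
(r^3-1)m\leq\deg\tilde a\leq i(q+1)+(r^3-1-j)m+(r-1)(r^2-1).
\]
Since $q+1\leq r^2m$ and $(r-1)(r^2-1)<m$, we obtain $j\leq ir^2$.
\end{proof}

We do not compute $h_\cX$ itself. A multiple of it with small poles gives all
the information that is needed.

\begin{pro}\label{divisor}
For this truncated derivation one has $c\neq0$, and
\begin{itemize}
\item[(a)] $\ord_R\cD\leq r^3+r^2$ for every $R\neq\infty$;
\item[(b)] at most $r^{2n-3}$ rational points $R\neq\infty$ occur in $\cD$;
\item[(c)] $\ord_\infty\cD<q^2/5$.
\end{itemize}
\end{pro}

\begin{proof}
Let $(x,\by)$ and $(x',\by')$ be the coordinates on the two factors of
$\cX\times\cX$. Let $\Gamma$ be the graph of the $q$-Frobenius, given by
$x'=x_n$ and $\by'=\by_n$. For $0\leq i<n$ put
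\[
(u^{(i)},v^{(i)})=
\begin{cases}(x_i,\,x'_i)& i\text{ even},\\ (x'_i,\,x_i)& i\text{ odd},\end{cases}
\]
and order these indices as follows:
\[
n-1\prec n-3\prec\cdots\prec2\prec0\prec1\prec3\prec\cdots\prec n-2 .
\]
On $\Gamma$ one has $\sum u^{(i)}w_i=\ell$ and $\sum v^{(i)}w_i=\ell_1$, and
moreover
\begin{equation}\label{graph}
\by+\by'=\sum_{l=0}^{n-1}(-1)^l\bff(x)_l
=\sum_{i\prec j}u^{(i)}v^{(j)}\,w_i\times w_j .
\end{equation}
The first equality telescopes. For the second, consider the terms
$(-1)^lx_lx_{l+e}\,w_l\times w_{l+e}$ of the middle sum. Those with $l+e<n$
give the pairs with $i$ even and $j$ odd. In the others $l+e=n+l'$, where
$l'<l$ has the same parity as $l$. They give $(i,j)=(l,l')$ for even $l$, and
$(i,j)=(l',l)$ for odd $l$.

\medskip\noindent
{\bf A determinant.} Let $\alpha,\beta,\gamma$ be the coordinate functions for
the basis $w_{-1},w_{-2},w_{-3}$, and $\delta=\det(w_{-1},w_{-2},w_{-3})$. For
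vectors $a,a'$ put
\[
B(a,a')=\begin{pmatrix}\beta(a)\\ \gamma(a)\end{pmatrix}
\begin{pmatrix}\alpha(a')&\gamma(a')\end{pmatrix},\qquad
C(a)=\frac1\delta\begin{pmatrix}w_{-3}\cdot a&-w_{-1}\cdot a\\
-w_{-2}\cdot a&0\end{pmatrix}.
\]
Comparing entries shows that $C(a\times a')=B(a',a)-B(a,a')$. Define a matrix
of functions on $\cX\times\cX$ by
\[
T=C(\by+\by')+\sum_{i\prec j}\big(u^{(i)}v^{(j)}+u^{(j)}v^{(i)}\big)B(w_i,w_j)
+\sum_iu^{(i)}v^{(i)}B(w_i,w_i).
\]
Substituting \eqref{graph} gives $T|_\Gamma=B(\ell_1,\ell)$, a matrix of rank
at most one. So $\det T$ vanishes on $\Gamma$. Exchanging the factors of
$\cX\times\cX$ exchanges $u^{(i)}$ and $v^{(i)}$, and hence fixes $T$.
Therefore $\det T$ vanishes on the transpose of $\Gamma$ as well.

Next we bound the poles. We have $B(w_{n-1},\cdot)=0$ and
$B(\cdot,w_{n-2})=0$. As $n-1$ is the first index and $n-2$ the last, neither
contributes to $T$. The first of the remaining indices is $n-3$, and
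$\beta(w_{n-3})=0$, so $n-3$ does not contribute to the first row. Also
$u^{(i)}v^{(i)}=x_ix'_i$. Using \eqref{degs2} we find that, in either variable,
the first row of $T$ has pole order at most $r^3(r^{n-4}+r^{n-5})$ and the
second row at most $r^3(r^{n-3}+r^{n-4})$. So in either variable $\det T$ has
pole order at most
\[
G=r^{n-2}(r+1)^2<2q .
\]

Pull back $\det T$ by the $q$-Frobenius in the second variable. The result
vanishes on $q\Delta_\cX+\Phi_\cX$, so it equals $h_\cX\,\kappa$ for some
$\kappa\in A\otimes A$. The pole orders of $\kappa$ are at most $G-q-1$ in the
first variable and $q(G-q-1)$ in the second.

Now apply $\partial\otimes1$ and restrict to the diagonal. By Lemma~\ref{der}
the Leibniz rule holds both for $h_\cX\kappa$ and for the two products in
$\det T$. The former yields $c\cdot\kappa|_{\Delta_\cX}$. For the latter,
\eqref{dy} gives $(\partial\otimes1)T=C(\omega)/(b\cdot\omega)$, and we use
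$T|_\Gamma=B(\ell_1,\ell)$ and $w_{-2}\cdot\omega=0$. The outcome is
\begin{equation}\label{key}
\begin{split}
\delta\,(b\cdot\omega)\;c\cdot\kappa|_{\Delta_\cX}
&=\gamma(\ell_1)\big((w_{-3}\cdot\omega)\gamma(\ell)
+(w_{-1}\cdot\omega)\alpha(\ell)\big)\\
&=\gamma(\ell_1)\;(\omega\cdot\ell).
\end{split}
\end{equation}

\medskip\noindent
{\bf The two factors.} Both factors on the right are additive polynomials in
$x$. In $\omega\cdot\ell$ the coefficient of $x_{2i}$ is
$\det(w,w_{-2},w_{2i})$. It vanishes for $2i=0$ and $2i=2n-2$, and by
\eqref{moore} it is nonzero for $2i=2$ and $2i=2n-4$. So $\omega\cdot\ell$ has
degree $r^{2n-4}$ in $x$, and its roots have multiplicity $r^2$.

In $\gamma(\ell_1)$ the coefficient of $x_j$, for odd $j$, is $\gamma(w_j)$.
It is $0$ for $j=2n-1$ and $1$ for $j=2n-3$. It cannot vanish for both $j=1$
and $j=3$, since $w_{-1},w_1,w_3$ is a basis. So $\gamma(\ell_1)$ has degree
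$r^{2n-3}$ in $x$, and its roots have multiplicity at most $r^3$.

Hence $c\neq0$. As $\kappa|_{\Delta_\cX}\in A$ and $x$ is unramified outside
$\infty$, \eqref{key} also proves (a).

For $x\in k$, both $\ell$ and $\ell_1$ lie in $\FF_{r^2}^3$. Up to a constant,
$\gamma$ is the scalar product with $w_{-1}\times w_{-2}$. This vector and
$\omega$ are free, so the coordinates of each are independent over
$\FF_{r^2}$. Thus the right side of \eqref{key} vanishes at $x\in k$ only if
$\ell(x)=0$. There are $r^{2n-6}$ such $x$, each with $r^3$ points above it.
This proves (b).

Finally, the right side of \eqref{key} has pole order $q^2+q^2/r$, and
$\kappa|_{\Delta_\cX}$ has pole order at most $(q+1)(G-q-1)$. Therefore
\[
\ord_\infty\cD=(q+1)^2-\deg c\leq(q+1)G-q^2-\frac{q^2}{r}
=\frac{r+1}{r^2}\,q^2+G<\frac{8}{49}\,q^2+2q .
\]
Since $q\geq7^5$, this implies (c).
\end{proof}

\subsection{The main result}

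\begin{thm}\label{main}
Let $r\geq7$ be a prime power, let $n\geq5$ be odd, and put $q=r^n$. For every
free $w\in\FF_q^3$, the curve $\cX_w$ is a maximal element among the maximal
curves over $\FF_{q^2}$. Any maximal curve that covers $\cX_w$, separably or
not, is a Frobenius twist of $\cX_w$. In particular, the Hermitian curve does
not cover $\cX_w$.
\end{thm}

\begin{proof}
The curve is maximal by Prop.~\ref{max}. Let $\Sigma$ be the support of $\cD$
with $\infty$ removed. As $r^3+r^2<(q-1)/2$, Prop.~\ref{divisor}(a) shows that
$\Sigma$ is allowed in Cor.~\ref{criterion}. By parts (b) and (c),
\[
\sigma>(q+1)^2-\frac{q^2}{5}-\frac{q^2}{r^3}>\frac34(q+1)^2
>\frac{(q+1)^3}{2q}.
\]
So $\cX_w$ is a maximal element.

An arbitrary covering $\cZ\to\cX_w$ is a relative Frobenius map
$\cZ\to\cZ^{(p^i)}$ followed by a separable covering. If $\cZ$ is maximal then
so is $\cZ^{(p^i)}$, and hence $\cZ^{(p^i)}\cong\cX_w$. In particular $\cZ$ has
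the genus of $\cX_w$, which is smaller than the genus $q(q-1)/2$ of the
Hermitian curve.
\end{proof}

\begin{cor}\label{many}
For $q=r^n$ as in Thm.~\ref{main}, there are more than $q^{2-8/n}$ pairwise
non-isomorphic maximal elements over $\FF_{q^2}$. If every maximal curve over
$\FF_{q^2}$ is covered by a member of a set $\mathcal S$ of maximal curves,
then
\[
\#\mathcal S>\frac{q^2}{r^8\log_pq}.
\]
Hence for every prime $p$ and every $\varepsilon>0$ there are infinitely many
powers $q$ of $p$ for which any such set has more than $q^{2-\varepsilon}$
members.
\end{cor}

\begin{proof}
The first assertion combines Thm.~\ref{main} and Prop.~\ref{iso}. The curves
$\cX_w$ covered by a given maximal curve are Frobenius twists of each other.
They are defined over $\FF_q$, so they fall into at most $\log_pq$ isomorphism
classes. This gives the inequality. For the last assertion, fix a power
$r\geq7$ of $p$ and let $n$ grow.
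\end{proof}

\begin{example}
Take $r=7$ and $n=5$. We obtain at least $50$ maximal elements over
$\FF_{7^{10}}$, each of genus $58653$ and with $2254037192$ rational points.
For a separable covering by the Hermitian curve, the comparison of point
counts and genera used in \cite{GK} only confines the degree to the range
$2107\leq d\leq2407$. The Hermitian curve does have a quotient of genus
$58653$, by a group of order $7^4=2401$. More generally, for odd $p$ the genus
of $\cX_w$ is always the genus of a quotient of the Hermitian curve by a
$p$-group \cite[\S3]{GSX}.
\end{example}

\begin{remark}
The curves $\cX_w$ have many automorphisms. For $\mu\in\FF_{r^2}^\times$ one
has $\bff(\mu x)=\mu^{r+1}\bff(x)$. For $\nu\in k$ with $\ell(\nu)=0$,
\eqref{cross} shows that the multiple of $x$ arising from $x\mapsto x+\nu$ in
the proof of Prop.~\ref{iso} is zero. So these substitutions lift, giving
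$r^{2n-3}(r^2-1)$ automorphisms. If $3\mid n$ and the coordinates of $w$ span
$\FF_{r^3}$, then $\FF_{r^3}^\times$ acts too, and the number rises to
$\#\cX_w(k)-1-r^{2n-3}$. For $p\geq5$ this one member of the family therefore
falls under the classification of maximal curves with many automorphisms in
\cite[Thm.~C and Thm.~18.1]{MW2}.
\end{remark}

The hypothesis $r\geq7$ enters through the inequality $6r^2<r^3$ in
Lemma~\ref{der}, which reflects that the genus, about $rq/2$, is large compared
with $q$. We do not know whether Thm.~\ref{main} holds for $r\leq5$. Nor does
the method decide whether the Hermitian curve covers the Chebyshev curves of
\cite{TT}, whose genus is much smaller than $q$. Since our construction needs a
proper subfield of $\FF_q$, it also leaves the following open.

\begin{question}
Does the number of maximal elements over $\FF_{q^2}$ tend to infinity as $q$
runs over all prime powers, and in particular as $q$ runs over the primes?
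\end{question}

\end{document}
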